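# A short proof of Futaki's theorem on complete constant scalar curvature metrics on Ricci-flat Kähler cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futaki proved that the cone over a compact Sasaki–Einstein manifold carries a complete scalar-flat Kähler metric, and that its punctured balls carry complete Kähler metrics of any negative constant scalar curvature. We give a one-page proof that uses no foliation, local coordinates, Laplacian or asymptotic expansions. The Ricci form is a multiple of the metric plus a visibly trace-free form, and one inequality gives both positivity and completeness.

## 1. The theorem and earlier proofs

Let $(S,g_S)$ be a compact connected Sasaki manifold of dimension $2n-1$. This means that the cone
$$C(S)=(0,\infty)\times S,\qquad g_0=dr^2+r^2g_S,$$
is Kähler. The apex is not included. Write $J$ for the complex structure and $\omega_0=g_0(J\cdot,\cdot)$ for the Kähler form.

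For a Kähler form $\omega$, let $\rho(\omega)$ be its Ricci form and $s(\omega)=\operatorname{tr}_\omega\rho(\omega)$ its scalar curvature. As in [F], this is half the Riemannian scalar curvature.

**Theorem 1** (Futaki [F, Theorem 1.1]). *Let $S$ be a compact Sasaki–Einstein manifold.*

*(a) There is a complete scalar-flat Kähler metric on $C(S)$.*

*(b) For every $c<0$ and every $\gamma>0$, there is a complete Kähler metric of constant scalar curvature $c$ on $\{0<r<\gamma\}$.*

*In particular, every toric Kähler cone defined by a toric diagram of constant height carries a complete scalar-flat Kähler metric.*

Futaki states (b) for some $\gamma$, which is equivalent by dilation.

### Earlier proofs

The known proofs all use Calabi's ansatz [C], in which the Kähler potential depends only on $r$.

* **Regular $S$.** Hwang and Singer [HS] treat punctured line and disc bundles by the momentum construction.
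* **General $S$.** Futaki [F] transfers that construction to the Reeb foliation. He passes to the transverse Kähler–Einstein metric, computes in adapted coordinates, and derives a formula for the Laplacian. He then solves a second-order equation, fits its constants, and applies an endpoint criterion for completeness. The later accounts of the ansatz in [vC, F2] follow this route. It is the simplest proof of the full theorem that I know of.
* **The flat cone $\mathbb C^n\setminus\{0\}$.** Fu, Yau and Zhou [FYZ, §2] compute in linear coordinates and integrate the fourth-order scalar curvature equation three times. They fix the constants by studying lengths near the puncture, and analyse the outer end separately for $c=0$ and $c<0$. See also He and Li [HL].

### What is new

The contribution is the proof. The metrics are Futaki's, up to scaling and dilation. There are three simplifications.

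1. **No transverse geometry.** All radial $(1,1)$-forms are diagonal in one orthogonal splitting of the tangent bundle. Comparing with the Ricci-flat cone metric gives the Ricci form at once, whether or not $S$ is regular.
2. **No scalar curvature equation to derive or solve.** One differentiation shows that the Ricci form is $\frac cn\omega$ plus a form with eigenvalues proportional to $(1-n,1,\dots,1)$. This also shows that the metrics are not Einstein for $n\ge2$, which takes a separate computation in [F].
3. **No case analysis for completeness.** Inequality (5) below gives positivity, and also completeness at both ends for all $c\le0$ simultaneously.

Several ingredients have precedents. Comparing volume forms is a familiar way to produce Kähler–Einstein metrics from cones (compare [C] and [dBS, §2.2]). For the flat cone, the trace formula (4) and the first-order equation (6) appear in [FYZ], and our identity (7) is a geometric form of their first integral. Proving completeness with a proper function of bounded gradient is Gordon's criterion [G].

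None of these results is assumed below. The only substantial theorem quoted is the existence of toric Sasaki–Einstein metrics. Exactly as in [F], it serves only to show that the toric statement is a special case of (a).

## 2. Proof of Theorem 1

We use two textbook formulas, valid on any Riemannian cone of real dimension $2n$:
$$\nabla(r\partial_r)=\mathrm{Id},\qquad \operatorname{Ric}(g_0)=\operatorname{Ric}(g_S)-(2n-2)g_S. \tag{1}$$
The first says that the Hessian of $r^2$ is $2g_0$, so $i\partial\bar\partial r^2=2\omega_0$. The second gives the usual fact that the cone over a Sasaki–Einstein manifold is Ricci-flat. Indeed, the Einstein constant must be $2n-2$, because $\operatorname{Ric}(g_0)$ is $J$-invariant and annihilates $\partial_r$.

If $n=1$, then $S$ is a circle. The flat cylinder $r^{-2}g_0$ proves (a), and constant multiples of the hyperbolic metric $(r\log(\gamma/r))^{-2}g_0$ prove (b). From now on $n\ge2$.

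### Step 1. Radial forms are simultaneously diagonal

Let $V$ be the complex line spanned by $\partial_r$ and $J\partial_r$, and let $H=V^\perp$. Split $\omega_0=\omega_V+\omega_H$ accordingly. Put $t=\log r^2$, and let a prime denote $d/dt$. Then
$$i\partial t\wedge\bar\partial t=\frac2{r^2}\,dr\wedge(-dr\circ J)=\frac2{r^2}\,\omega_V,
\qquad
i\partial\bar\partial t=\frac{i\partial\bar\partial r^2}{r^2}-i\partial t\wedge\bar\partial t=\frac2{r^2}\,\omega_H .$$
For a smooth real function $f(t)$ with primitive $F$, define the closed real $(1,1)$-form
$$[f]:=i\partial\bar\partial F(t)=2e^{-t}\,(f'\,\omega_V+f\,\omega_H). \tag{2}$$

If $x(t)$ satisfies $x>0$ and $x'>0$, then $\omega=[x]$ is a Kähler form. Since $V$ and $H$ have complex dimensions $1$ and $n-1$, we have $\omega^n/\omega_0^n=2^ne^{-nt}x^{n-1}x'$. Applying $-i\partial\bar\partial\log$ gives
$$\rho(\omega)=\rho(\omega_0)+\big[\,n-(\log(x^{n-1}x'))'\,\big]. \tag{3}$$
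By (2), the form $[f]$ has eigenvalue $f'/x'$ on $V$ and $f/x$ on $H$, relative to $\omega$. Hence
$$\operatorname{tr}_\omega[f]=\frac{f'}{x'}+(n-1)\frac fx,
\qquad\text{and in particular}\qquad \operatorname{tr}_\omega[x^{1-n}]=0. \tag{4}$$

### Step 2. The metric

Fix $c\le0$ and put $a=-c/n\ge0$. Define the polynomials
$$p(z)=n(z^{n-1}-1)+a(z^n-1),\qquad P(y)=\int_1^y p(z)\,dz .$$
For $1<z\le y$ we have $0<z^{n-1}-1\le z^n-1\le ny^{n-1}(y-1)$. So, with $K=n(n+a)$,
$$0<\frac{P(y)}{y^{n-1}}\le K(y-1)^2\qquad\text{for all }y>1. \tag{5}$$

For a constant $t_0$, consider the map
$$y\longmapsto t_0+\int_2^y\frac{z^{n-1}}{P(z)}\,dz .$$
By (5), it has positive derivative and tends to $-\infty$ as $y\downarrow1$. It is therefore a diffeomorphism from $(1,\infty)$ onto an interval $(-\infty,T)$.

If $c=0$, then $\deg P=n$ and $T=\infty$. If $c<0$, then $\deg P=n+1$ and $T$ is finite; we choose $t_0$ so that $T=\log\gamma^2$. Thus $M=\{t<T\}$ is $C(S)$ in case (a), and $\{0<r<\gamma\}$ in case (b).

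Let $x:(-\infty,T)\to(1,\infty)$ be the inverse map. Then
$$x^{n-1}x'=P(x), \tag{6}$$
and $\omega=[x]$ is a Kähler form on $M$.

### Step 3. Curvature

By (6),
$$(\log(x^{n-1}x'))'=\frac{p(x)\,x'}{P(x)}=\frac{p(x)}{x^{n-1}}=n+ax-(n+a)x^{1-n}.$$
Since $\rho(\omega_0)=0$, formula (3) becomes
$$\boxed{\ \rho(\omega)=-a\,\omega+(n+a)\,[x^{1-n}]\ } \tag{7}$$
The last term is trace-free by (4), so $s(\omega)=-na=c$. That term is nowhere zero, so $\omega$ is not Einstein.

### Step 4. Completeness

The function $u=\log(x-1):M\to\mathbb R$ is proper, because $S$ is compact and $t\mapsto\log(x(t)-1)$ is a diffeomorphism onto $\mathbb R$. By (2), the Riemannian metric of $\omega$ satisfies $|dt|^2=2/x'$. So (5) and (6) give
$$|du|^2=\frac{2x'}{(x-1)^2}\le 2K .$$
Hence $u$ is Lipschitz, and is bounded along every Cauchy sequence. Such a sequence therefore lies in a compact set and converges. This proves (a) and (b).

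### The toric statement

A toric diagram has constant height when the primitive inward normals of its good moment cone all take the value $1$ on some rational linear form. For such cones we use the same result as [F].

> **Theorem** (Futaki–Ono–Wang [FOW, Theorem 1.2]; Cho–Futaki–Ono [CFO, Corollary 1.3]). The complex manifold underlying a toric Kähler cone defined by a toric diagram of constant height is the Kähler cone over a compact Sasaki–Einstein manifold, possibly with a different radial function.

See also [B, Theorem 1.1] for a formulation on a fixed toric variety. The conclusion of (a) concerns only the underlying complex manifold, so (a) applies. ∎

## 3. Dropping the Einstein condition

This section is not needed for Theorem 1. It shows that changing one coefficient extends the proof to Sasaki manifolds of constant scalar curvature. For regular $S$, this is the setting of [HS].

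**Theorem 2.** *Let $S$ be a compact Sasaki manifold of dimension $2n-1\ge3$ with constant Riemannian scalar curvature $R$. Then conclusion (b) of Theorem 1 holds. If $R>2-2n$, then conclusion (a) holds too.*

*Proof.* Put $k=\frac12+\frac{R}{4(n-1)}$, so that $k>0$ exactly when $R>2-2n$. By (1) and $J$-invariance, $\rho(\omega_0)$ annihilates $V$, and $s(\omega_0)=2(n-1)(k-n)/r^2$. For any Kähler form $\omega=[x]$, formulas (2) and (4) therefore give
$$\operatorname{tr}_\omega\rho(\omega_0)=\frac{r^2}{2x}\,s(\omega_0)=\frac{(n-1)(k-n)}{x}=-\operatorname{tr}_\omega[n-k]. \tag{8}$$

For (a), where $k>0$, take $a=0$. For (b), take any $a>|k|$. In Step 2 use
$$p(z)=k(z^{n-1}-1)+a(z^n-1).$$
Then $p>0$ on $(1,\infty)$, and (5) holds with $K=n(|k|+a)$. Steps 2 and 4 give a complete Kähler form $\omega=[x]$ on the required domain. The computation of Step 3 gives
$$\rho(\omega)=-a\,\omega+(k+a)[x^{1-n}]+\big(\rho(\omega_0)+[n-k]\big).$$
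The last two terms are trace-free by (4) and (8), so $s(\omega)=-na$. In case (b), multiplying $\omega$ by $na/|c|$ gives scalar curvature $c$. ∎
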